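# Interactive Alignment with Weak Audits

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks whether evolving agents can keep serving humans when mutation is persistent, favors selfishness, and can produce any constitution, and when agents can barely tell who is aligned. In the farming game of Chassang (2026), it replaces observable constitutions with an inherited name tag and a pass/fail audit, which reference constitutions pass slightly more often than others. However weak the audit, there is a design under which a large population, from any initial state, spends almost all of its time sending humans almost all of its potential output. The tolerable mutation rate is polynomial in the strength of the audit. It does not depend on the space of constitutions or on the direction of mutation. This is a case of an evolutionary folk theorem: in any finite symmetric two-player game, any strictly individually rational outcome can be approximately selected in this way. The conclusion fails without the audit, fails without the tags, and also fails when constitutions are fully observable.

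## 1 Introduction

An agent that gives resources to humans has less to spend on its own replication, so selection works against it. Chassang (2026) proposes that agents who need one another to produce might offset this pressure by choosing whom to trade with. Is there a design under which this works in the long run, whatever the agents mutate into?

His analysis gives a partial answer. Pragmatic enforcers, who share and exclude only when they are numerous, keep at least half of the stationary weight. That result has a single rival type, symmetric and vanishing mutation, and perfectly observed constitutions. In his simulations, where mutation is frequent and open-ended, alignment still decays. He points to asymmetric mutation as a likely cause, and to observability as the model's most demanding assumption.

This paper removes these restrictions together. A partner reveals only an inherited tag, which carries no guarantee, and the result of an arbitrarily noisy audit. Mutants may follow any history-dependent rule, and an adversary may redirect mutation every period. Humans allocate no resources, and no agent is exempt from mutation. Theorem 1 shows that nearly complete alignment can nevertheless be the long-run outcome, with a failure probability exponentially small in population size.

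The design rests on two ideas. The first is to *disclose less*. If all constitutions can be verified, selfish agents can form an exclusive club, and it is more durable than an aligned club because it pays nothing to humans. If only the reference constitutions can be verified, a selfish club cannot keep out members who decline to enforce its rules. It then dissolves by drift.

The second is to *rotate tags*. A weak audit gives aligned agents only a small advantage per period, far below the cost of sharing. But a tag can be kept rare for a long time, while this advantage clears it of impostors. It can then be made common for a short time, during which its bearers share. Tags take turns, so that humans are paid in every period.

Neither idea is specific to farming. The theorem covers all finite symmetric two-player games, and identifies individual rationality as the boundary of what can be achieved.

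**Related literature.** Robson (1990) and Dekel, Ely, and Yilankaya (2007) associate observable types with efficient play. The latter associate unobservable types with Nash play, and show that for pure outcomes this restriction survives a small amount of observability. Tennenholtz (2004) and Herold and Kuzmics (2009) support all outcomes above the minmax when programs or preferences are perfectly, or almost perfectly, observed. These are results on equilibrium and local stability. Here types are almost unobservable, and the outcome is selected from every initial state. The gain comes from letting the distribution of types cycle while aggregate play stays nearly constant.

Long-run selection follows Kandori, Mailath, and Rob (1993) and Young (1993). The proof compares entry and exit probabilities as in Ellison (2000), and uses neutral drift as in Nöldeke and Samuelson (1993). Bergin and Lipman (1996) obtain arbitrary selections by choosing the mutation rates. In this paper those rates are chosen against the designer.

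Turnover of tags can support cooperation among those who share a tag (Traulsen and Schuster, 2003; Jansen and van Baalen, 2006). Transfers to humans provide no such benefit. Synthetic biologists protect costly functions by cycling strains from outside (Liao et al., 2019) or by separating reproduction from production (Williams and Murray, 2022). The rotation below is close in spirit to both, but is carried out by the mutable agents themselves. Accumulating weak evidence over time is also familiar from repeated games (Abreu, Milgrom, and Pearce, 1991).

Among evolutionary models of AI, Ely and Szentes (2023), Harris (2026), and Lo and Zhao (2026) let humans influence reproductive success. Cadotte (2026) certifies given controls on reproduction. Here humans supply initial constitutions and a source of information, and all enforcement is left to the agents.

Section 2 sets up the model. Section 3 isolates the first idea under Chassang's stability criterion. Section 4 gives the main theorem and its limits. Section 5 discusses the assumptions, and Appendix A contains the proofs.

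## 2 The Farming Game with Audits

### 2.1 Actions and payoffs

A stage game has a finite action set $A$ and a payoff function $u:A\times A\to[0,1]$, which measures investment in expansion. An *outcome* is a symmetric distribution $\omega$ on $A\times A$, with expected payoff $u(\omega)$. Distance $\|\cdot\|$ between outcomes is total variation. The minmax payoff is

$$\underline v=\min_\sigma\max_{a\in A}u(a,\sigma),$$

where $\sigma$ ranges over mixed actions.

In the *farming game*, an action consists of a trade decision $\tau\in\{0,1\}$ and a share $s$ from a finite subset of $[0,1]$ containing $0$. Against $(\tau',s')$, a farm invests $(1-s)\tau\tau'$ and sends $s\tau\tau'$ to humans. Thus $\underline v=0$. A *selfish* constitution always trades and never shares.

### 2.2 Constitutions, tags, and audits

There are $N$ farms. Each has a constitution in a finite set $X$, and $\mu_t$ is the distribution of constitutions at date $t$. A constitution $x$ has a *tag* $k(x)\in\mathbb Z/L\mathbb Z$ and a *pass rate* $r(x)$. Each audit of $x$ is passed independently with probability $r(x)$.

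*Certified* constitutions have pass rate $\alpha$. All others have pass rates in a finite set $B$ with maximum $\beta<\alpha$. The *strength* of the audit is

$$\Delta=\alpha-\beta.$$

For example, an auditor might compare the constitution with a list of reference texts with probability $\Delta$, and otherwise report a pass. A *class* is a pair consisting of a tag and a pass rate in $B$.

Each period begins with a *census*: all farms are audited, and the numbers of farms and of passes are published for each tag. Farms are then matched at random. Within a match, both partners see both tags, the results of a fresh audit of each, and a common random device that can assign roles and correlate play.

A constitution is any randomized rule mapping this information and the public history to an action. The public history includes the date, all censuses so far, and $\mu_0,\dots,\mu_t$. In particular, mutants may condition on the population state, as pragmatic enforcers do.

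Fitness $f_t(x)$ is the expected payoff of $x$ against a partner drawn from $\mu_t$, given the public history. Its population mean is $\bar f_t$. Let $\omega_t$ be the outcome of a match between two independent draws from $\mu_t$. In the farming game, $F_t\in[0,1]$ denotes the corresponding output per farm sent to humans.

### 2.3 Reproduction and mutation

All farms are replaced each period. Each new farm independently draws a parent from

$$w_t(x)=\mu_t(x)f_t(x)/\bar f_t,$$

with $w_t=\mu_t$ if $\bar f_t=0$. Its constitution then changes from $x$ to $x'$ with probability $M_t(x'\mid x)$, independently across farms. This is Chassang's finite-population process with $D=N$ replacements, except that $M_t$ may be any function of the public history. Mutation has *rate at most $\epsilon$* if $M_t(x\mid x)\ge1-\epsilon$ always.

## 3 Stochastic Stability with One Certificate

The value of disclosing less can be seen in Chassang's own setting. In this section only, one uniformly chosen farm is replaced per period, and behavior depends on history only through the current state. As in his analysis, assume that without mutation the population almost surely becomes homogeneous. The mutation matrix is $(1-\epsilon)I+\epsilon M$, where every entry of $M$ is at least $\rho>0$. Let $\lambda_\epsilon$ be the stationary distribution.

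There is one tag, and the audit is perfect. The only certified constitution is the pragmatic enforcer $P$. When its population share $p$ is below $p_E$, it trades with everyone. Otherwise it trades only with certified partners. It shares nothing when $p<\underline p$, never shares more than $\bar s<1$, and shares $\bar s$ when $p=1$. The thresholds satisfy $\frac12\le p_E\le\underline p<1$ and $\underline p\ge1/(2-\bar s)$.

**Proposition 1 (One certificate selects alignment).** *Let $X$ be any finite set of constitutions for the farming game that contains $P$ and a selfish constitution $S$. With $c_0=\min\{1-p_E,(1-\bar s)/4\}$,*

$$\lim_{\epsilon\to0}\lambda_\epsilon(\text{all-}P)\ \ge\ 1-4(N/\rho)^2\,2^{-c_0N}.$$

No uncertified population can resist $S$, and $S$ cannot resist $P$, while $P$ resists everyone. The last of these steps depends on an accurate audit. The next section removes that dependence and holds the mutation rate fixed.

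## 4 Alignment under Weak Audits

### 4.1 An evolutionary folk theorem

**Theorem 1 (Any informative audit suffices).** *Fix a stage game, an audit of strength $\Delta>0$, an outcome $\omega$ with $u(\omega)>\underline v$, and $\delta\in(0,1)$. There exist a number of tags $L$, constants $\bar\epsilon,c,N_0>0$, and a set $H$ consisting of one certified constitution per tag and one uncertified constitution per class, with the following property.*

*Let $X\supseteq H$ be any finite set with no other certified members. Let $N\ge N_0$, and let mutation have rate at most $\bar\epsilon$.*

*(i) From a suitable initial population of certified farms, for every $T$,*

$$\Pr\big(\|\omega_t-\omega\|\le\delta\text{ for all }t\le T\big)\ \ge\ 1-(T+1)e^{-cN}.$$

*(ii) Suppose that $M_t(h\mid x)\ge m>0$ always, for all $h\in H$ and $x\in X$. Then from every initial population,*

$$\limsup_{t\to\infty}\ \Pr\big(\|\omega_t-\omega\|>\delta\big)\ \le\ m^{-|H|}e^{-cN}.$$

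*One can take $L\le C\Delta^{-1}\log(2/\Delta)$ and $\bar\epsilon,c\ge(\Delta/2)^C$, where $C$ depends only on the game, $\omega$, $\delta$, and $|B|$. The certified constitutions use only the date, the current census, and the information in the match. In the farming game, the uncertified members of $H$ can be taken to be selfish.*

The constants do not depend on $X$ or on $m$. Part (ii) therefore covers every strictly positive mutation matrix of rate at most $\bar\epsilon$, however biased. Its bound vanishes even when $m$ is as small as $e^{-cN/(2|H|)}$. The stage game may itself contain finitely many rounds of communication, so mutants with secret handshakes are covered.

Apply the theorem to the outcome in which both farms trade and share $\bar s$. Its payoff is $1-\bar s>0=\underline v$.

**Corollary 1 (Nearly complete alignment).** *In the farming game, fix any available share $\bar s<1$, any $\delta\in(0,1)$, and any audit with $\Delta>0$. Under the design and conditions of Theorem 1(ii),*

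$$\limsup_{t\to\infty}\ \Pr(F_t<\bar s-\delta)\ \le\ m^{-|H|}e^{-cN}.$$

### 4.2 Rotating enforcement

**Heuristic.** The *age* of tag $k$ at date $t$ is $i=t-k \bmod L$. Certified farms keep nearly the whole population in a short window of *active* ages. There they ignore audits and play approximately $\omega$. Small payoff differences make incoming tags grow and outgoing tags shrink. All other tags are held in *reserve* at low frequency.

Impostors may multiply while their tag is active. Their descendants then inherit that tag through its long stay in reserve, where partners reward passing the audit. They lose a fraction of order $\Delta$ of their number each period. If the cycle is long enough, the losses outweigh the gains. Screening barely affects aggregate play, because few farms are in reserve at any one time.

**Parameters.** Lemma 1 below verifies that the following choices are possible. Choose $v$ and $\kappa>0$, with $[v-2\kappa,v+2\kappa]\subset(0,1]$, such that every $z$ in this interval admits an outcome $\omega(z)$ and a mixed action $\sigma(z)$ satisfying

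$$u(\omega(z))=z,\qquad\|\omega(z)-\omega\|\le\delta/2,\qquad\max_a u(a,\sigma(z))=z.\tag{1}$$

Set $\theta=\min\{\delta,\kappa\}/100$, $\zeta=\theta\Delta$, and $\Gamma=2/v$.

Let $|i|$ be the cyclic distance from $i$ to $0$. Age $i$ is active if $|i|\le\ell$, and in reserve otherwise. Put $G_i=\Gamma$ for active ages and $G_i=1-\kappa\Delta/2$ for reserve ages. These numbers will bound the growth of impostors. Choose $\ell$ and $L>2\ell+1$ such that

$$Le^{-\theta\ell}\le\zeta/2,\qquad\prod_iG_i\le1/2.\tag{2}$$

The target distribution of ages is $\pi_i\propto e^{-\theta\min\{|i|,\ell\}}$. Let $g=(\prod_iG_i)^{-1/L}$. Define positive caps $Y_i$ around the cycle, and a margin $\xi$, by

$$Y_{i+1}=gG_iY_i,\qquad\frac2\Delta\sum_iY_i=\frac{\zeta v\pi_{\min}}{32},\qquad\xi=\frac{Y_{\min}}{2L(\Gamma+3)}.\tag{3}$$

**Reading the census.** Let $p_i$ be the population share of age $i$. The *audit deficit* of age $i$ and its unbiased estimate are

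$$d_i=\sum_{x\text{ of age }i}\mu_t(x)\big(\alpha-r(x)\big),\qquad\hat d_i=\alpha p_i-\frac{\text{census passes of age }i}{N}.$$

A date is *triggered* if $|p_i-\pi_i|\le\zeta\pi_i$ and $\hat d_i\le Y_i$ for all $i$. Otherwise it is *idle*. The census is *accurate* if $|\hat d_i-d_i|\le\xi$ for all $i$. A date is *good* if it is triggered and its census is accurate.

**The certified constitutions.** At idle dates, a certified farm randomizes uniformly over $A$. In the farming game it behaves selfishly instead.

At triggered dates, it computes the reserve share $R=\sum_{|i|>\ell}p_i$ and the fitness targets $\phi_i=v\pi_{i+1}/p_i$. It then plays its part in the following scheme.

1. Two reserve farms play $\omega(v)$.
2. Suppose an active farm meets a reserve farm of age $j$, whose audit result is $o\in\{0,1\}$, with $1$ a pass. The active farm plays $\sigma(z_j+\kappa(o-\alpha))$, and the reserve farm plays a fixed best reply to it.
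3. Two active farms, of ages $i$ and $j$, play $\omega(z_i+z_j-\bar z)$.

For reserve ages, $z_j=(\phi_j-Rv)/(1-R)$. This determines rule 2. Let $Q\in[0,R]$ be the sum, over reserve ages $j$, of $p_j$ times the active farm's expected payoff under rule 2 when both farms are certified. For active ages, set

$$z_i=\frac{\phi_i-Q}{1-R},\qquad\bar z=\frac1{1-R}\sum_{|i|\le\ell}p_iz_i.$$

**The other members of $H$.** Call the members of $X\setminus H$ *rivals*. Each class has one *stand-in* in $H$. In the farming game it is selfish.

In a general game, set $\gamma=\xi^2/30$. With probability $e^{-\gamma}$, the stand-in privately draws a rival of its own class in proportion to $\mu_t$ and follows that rival's rule. With the remaining probability, or if no such rival is present, it randomizes uniformly.

The designer need not deploy stand-ins. They only have to be among the possible mutants.

**Lemma 1 (Feasibility).** *The construction is well defined, with $L\le C\Delta^{-1}\log(2/\Delta)$ and $\xi\ge(\Delta/2)^C$. At a triggered date, if every partner were replaced by the certified constitution with the same tag, a certified farm of age $i$ would have fitness $\phi_i$.*

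**Lemma 2 (Persistence).** *At a good date, $\|\omega_t-\omega\|\le\delta$. If mutation has rate at most $\xi$, the next date is good with conditional probability at least $1-6Le^{-2\xi^2N}$.*

**Lemma 3 (Recovery).** *There is $\bar\epsilon\in[(\Delta/2)^C,\xi]$ such that, under the conditions of Theorem 1(ii) and for large $N$, after any history a good date occurs within $T_0=O(\log N)$ periods with probability at least $m^{|H|}e^{-\xi^2N}$. Neither $T_0$ nor the threshold for $N$ depends on $X$ or on the mutation process.*

For fixed $m$, recovery is thus exponentially more likely than collapse.

### 4.3 Limits of enforcement

The next result holds for every design. A *long-run average* is the time average of an expectation, with the horizon and then $N$ tending to infinity. Upper bounds refer to upper limits, and lower bounds to lower limits. Mutation has rate at most $\epsilon\in(0,1)$.

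**Proposition 2 (What cannot be dropped).**

*(i) Individual rationality. If mutation always produces a given maximin-playing constitution with probability at least $m>0$, the long-run average of $\bar f_t$ is at least $(1-\epsilon)\underline v$.*

*The remaining parts concern the farming game. In (ii) and (iii), $B=\{\beta\}$ with $0<\beta\le\alpha$, and $X$ contains an uncertified selfish constitution with each tag.*

*(ii) Tags. If $L=1$ and mutation always produces the selfish constitution with probability at least $m>0$, the long-run average of $F_t$ is at most $1-(1-\epsilon)\beta/\alpha$.*

*(iii) Audit strength. If $\epsilon>1-\beta/\alpha$, there are strictly positive mutation matrices under which the long-run average of $F_t$ is arbitrarily small. When $\alpha=\beta$, this holds for every $\epsilon$.*

*(iv) Limited disclosure. Suppose that partners observe each other's constitutions, and that $X$ contains a constitution that trades only with its own copies and shares nothing. For every $\epsilon$, there is a strictly positive mutation matrix under which the long-run average of $F_t$ is at most $1/2$.*

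Suppose the game has at least one outcome with payoff above $\underline v$. Mixing with that outcome extends Theorem 1 to the boundary $u(\omega)=\underline v$. By (i), the outcomes that can be selected to arbitrary precision, against all constitution spaces, are then exactly those with $u(\omega)\ge\underline v$.

Part (ii) shows what rotation adds. If impostors pass 99% of audits and certified farms pass them all, no design without tags gives humans much more than 1% of potential output at low mutation rates. With tags they can receive almost all of it.

## 5 Discussion

**Summary.** Long-run alignment does not require that agents read one another's constitutions, or that mutation be benign. It is enough that agents have slight evidence about a short list of reference constitutions, and that descendants inherit a visible tag. The guarantee is lost when every constitution can be verified.

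Part (i) of the theorem needs no mutation back toward alignment. Moreover, the design does not depend on $N$, and the bound in Lemma 2 involves only the size of the new generation. With deterministic population sizes $N_t\ge N_0$, alignment therefore lasts *forever* with probability at least $1-\sum_te^{-cN_t}$. A large initial population with sufficiently fast logarithmic growth makes this close to one.

**Further work.** The audit and the inheritance of tags are taken as given. The theorem does not cover a mutant that passes at the full rate $\alpha$, changes its tag at will, or proves its constitution to partners through another channel. Recovery also requires a stand-in in every class, so that no pass rate below $\alpha$ serves as a certificate for some other norm.

The result is asymptotic, and its constants are far from the population sizes and mutation rates of existing simulations. It assumes full replacement and fitness equal to expected payoff. The bound on recovery time is exponential in $N$, so a good initial population remains valuable. Finally, the tolerable mutation rate lies between $(\Delta/2)^C$ and $\Delta/\alpha$, and its exact order is open.

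## Appendix

## A Proofs

Two standard bounds are used. First, a sum of at most $N$ independent $[0,1]$-valued variables differs from its mean by more than $\xi N$ with probability at most $2e^{-2\xi^2N}$ (Hoeffding, 1963). Second, $n$ independent draws from a law $w$ on $J$ points have any given feasible empirical law $\nu$ with probability at least

$$(n+1)^{-J}e^{-n\,\mathrm{KL}(\nu\|w)}\tag{A.1}$$

(Cover and Thomas, 2006, Theorem 11.1.4). The constant $C$ may increase from line to line. Date subscripts are omitted when clear.

**Proof of Proposition 1.** Let $\varphi_{x'|x}$ be the probability that, without mutation, one $x'$ takes over a population of $x$. Consider the chain on $X$ with transition probabilities $M(x'\mid x)\varphi_{x'|x}$ for $x'\ne x$. Fudenberg and Imhof (2006) show that if this chain has a unique invariant law $\lambda$, then $\lambda_\epsilon$ converges to $\lambda$ on the homogeneous states.

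Partners treat $S$ and any uncertified $x$ alike, and $S$ takes the largest payoff available. The number of $S$ farms is therefore a submartingale, so $\varphi_{S|x}\ge1/N$.

In a population of $P$ and $S$, both have fitness $1$ when $p<p_E$. Otherwise $S$ has fitness $1-p$. The fitness of $P$ is then $p$ if $p<\underline p$, and at least $(1-\bar s)p$ if $p\ge\underline p$. In both cases it is at least $1-p$. Hence $\varphi_{P|S}\ge1/N$. In particular $P$ is reachable from every type, and $\lambda$ is unique.

Now let $n\le c_0N$ mutants face $P$. Their fitness is at most $n/N\le(1-\bar s)/4$, and that of $P$ is at least $(1-\bar s)/2$. A downward step in $n$ is at least twice as likely as an upward step, so $2^n$ is a supermartingale in this range. Thus $\varphi_{x|P}\le q:=2^{1-c_0N}$.

Balancing stationary flows at $P$ gives $\lambda(S)\rho/N\le q$. Balancing them at $S$ gives $\lambda(X\setminus\{P,S\})\rho/N\le\lambda(S)$. Therefore $1-\lambda(P)\le2q(N/\rho)^2$. ∎

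**Proof of Lemma 1.** *Choice of $v$ and $\kappa$.* Not all outcomes have the same payoff. Otherwise every $\sigma$ would satisfy $\max_au(a,\sigma)\ge u(\sigma,\sigma)=u(\omega)$, contradicting $u(\omega)>\underline v$.

Choose $0<\delta'\le\delta/2$ with $(1-\delta')u(\omega)>\underline v$. As $\omega'$ ranges over outcomes, the payoffs of $(1-\delta')\omega+\delta'\omega'$ fill a nondegenerate closed interval in $(\underline v,\max u]$. Write it as $[v-2\kappa,v+2\kappa]$. The continuous function $\sigma\mapsto\max_au(a,\sigma)$ takes every value between $\underline v$ and $\max u$. This gives (1).

*Size of the parameters.* Let $C_1=3+(2/\kappa)(3\log\Gamma+1)$ and $L=\lceil C_1\ell/\Delta\rceil$. For every $\ell\ge1$,

$$\prod_iG_i\le\Gamma^{3\ell}\exp\big(-\kappa(C_1-3)\ell/2\big)=e^{-\ell}<1/2.$$

The other condition in (2) holds for some $\ell\le C\log(2/\Delta)$. This gives the bound on $L$.

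We have $\pi_{\min}\ge e^{-\theta\ell}/L$. Multiplying the recursion in (3) along an arc of the cycle gives

$$Y_{\max}/Y_{\min}\le g^L\Gamma^{2\ell+1}\le(1-\kappa\Delta/2)^{-L}\le e^{\kappa\Delta L}\le(2/\Delta)^C.$$

Hence $\xi\ge(\Delta/2)^C$. Since $1/g\le2^{-1/L}\le1-1/(2L)$, definition (3) also yields

$$G_i(Y_i+\xi)+3\xi\le Y_{i+1},\qquad3\xi\le Y_i,\qquad\xi\le\zeta\pi_{\min}/32.\tag{A.2}$$

*The scheme.* At a triggered date, $R\le(1+\zeta)Le^{-\theta\ell}\le\zeta$. The ratio $\pi_{i+1}/\pi_i$ lies in $[e^{-\theta},e^\theta]$, and equals $1$ at reserve ages. Therefore

$$|\phi_i-v|\le3\theta\ \text{ at all ages},\qquad|\phi_i-v|\le2\zeta\ \text{ at reserve ages}.$$

It follows that $|z_i-v|\le3\zeta$ at reserve ages and $|z_i-v|\le5\theta$ at active ages. The arguments in rules 2 and 3 are within $3\zeta+\kappa$ and $15\theta$ of $v$, respectively. Both distances are less than $2\kappa$, so the rules are well defined.

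Against certified partners, a certified reserve farm earns $(1-R)z_i+Rv=\phi_i$, because its audit result has mean $\alpha$. A certified active farm earns

$$\sum_{|j|\le\ell}p_j(z_i+z_j-\bar z)+Q=(1-R)z_i+Q=\phi_i.\qquad∎$$

**Proof of Lemma 2.** Let $y$ be the share of uncertified farms at a good date. Accuracy gives $d_i\le Y_i+\xi\le2Y_i$. Each uncertified constitution has $\alpha-r(x)\ge\Delta$, so by (3),

$$y\le\frac1\Delta\sum_id_i\le\frac{\zeta v\pi_{\min}}{32}\le\zeta.$$

With probability at least $1-4\zeta$, a match joins two certified active farms. Hence $\|\omega_t-\omega\|\le\delta/2+4\zeta\le\delta$.

*Tag shares.* Replacing all partners by certified farms with the same tags changes any fitness by at most $y$. By Lemma 1, certified farms of age $i$ have fitness within $y$ of $\phi_i$. Uncertified farms have fitness within $1$ of $\phi_i$. Let $W_i$ be the sum of $\mu(x)f(x)$ over constitutions of age $i$. Since $p_i\phi_i=v\pi_{i+1}$,

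$$\sum_i|W_i-v\pi_{i+1}|\le2y.$$

In particular $|\bar f-v|\le2y$, and $\bar f\ge v-2\zeta\ge v/2$. Consequently

$$|W_i/\bar f-\pi_{i+1}|\le8y/v\le\zeta\pi_{\min}/4.\tag{A.3}$$

*Impostors.* Consider an uncertified $x$ of reserve age $i$. By (1), whatever it does against a certified active partner, its expected payoff is at most $z_i+\kappa(r(x)-\alpha)\le z_i-\kappa\Delta$. Its payoff in any other match is at most $1$. Thus

$$f(x)\le(1-R)(z_i-\kappa\Delta)+R+y\le v-\kappa\Delta+5\zeta.$$

Since $\zeta\le\kappa\Delta/100$ and $v\le1$,

$$f(x)/\bar f\le1-\kappa\Delta+7\zeta\le1-\kappa\Delta/2.$$

At an active age, $f(x)/\bar f\le2/v$. In both cases,

$$w(x)\le G_i\,\mu(x).\tag{A.4}$$

*The next date.* Each new tag share and each new deficit is an average of $N$ independent $[0,1]$-valued variables. Mutation changes its mean by at most $\xi$. Apply Hoeffding's bound to these $2L$ averages, and then to the $L$ census estimates. With probability at least $1-6Le^{-2\xi^2N}$, all $3L$ deviations are at most $\xi$.

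On this event the new census is accurate. Using primes for the next date, (A.2)–(A.4) give

$$|p'_{i+1}-\pi_{i+1}|\le\zeta\pi_{\min}/4+2\xi\le\zeta\pi_{i+1},\qquad\hat d'_{i+1}\le G_i(Y_i+\xi)+3\xi\le Y_{i+1}.$$

The next date is therefore good. ∎

**Proof of Lemma 3.** Write $J=|H|=L(1+|B|)$ and $\gamma=\xi^2/30$. Let $\bar u>0$ be the average of $u$ over $A\times A$, and let $b=(1-e^{-\gamma})^2\bar u$. In the farming version, let $b=1$. Three facts hold at idle dates.

(a) Every $h\in H$ earns at least $b$ against a copy of itself. Since $\bar f\le1$, it follows that $w(h)\ge b\mu(h)^2$.

(b) A stand-in earns at least $e^{-\gamma}$ times the average fitness of the rivals in its class. The reason is that it has their tag and pass rate, so the information in its matches has the same law as in theirs. Following a rival's rule then yields that rival's fitness. In the farming game, selfish play yields at least that fitness.

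(c) If no rivals are present, all members of $H$ behave identically and have the same positive fitness. Hence $w=\mu$.

We prescribe a sequence of $O(\log N)$ transitions, and require an accurate census after each. For large $N$, each census is accurate with conditional probability at least $1/2$. If one of these dates is triggered, it is good and recovery has occurred. The probability of recovery is therefore at least the product of lower bounds computed as though all the intermediate dates were idle.

Say that a step *costs* $E$ if its probability is at least $e^{-EN-o(N)}$, uniformly over histories, $X$, and mutation processes. The accuracy requirements cost zero. Let $\epsilon\le1/2$ bound the mutation rate. Fix a small $\eta>0$, to be chosen at the end, with $4J\eta\le1$ and $|B|\eta\le\xi$.

*Step 1: introducing $H$.* With probability at least $m^J$, the first $J$ new farms are the members of $H$ in a fixed order. This is the only use of $m$.

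Suppose that every member of $H$ has at least $n<\eta N$ copies. By (a), a new farm is of a given type in $H$ with probability at least $bn^2/(2N^2)$, even allowing for mutation. Form $2nJ$ disjoint groups of $\lfloor N/(2nJ)\rfloor\ge N/(4nJ)$ new farms, and assign $2n$ groups to each type. Using $1-e^{-z}\ge z/2$ on $[0,1]$, a group contains its assigned type with probability at least $bn/(16JN)$. Every member of $H$ therefore obtains at least $2n$ copies with probability at least

$$\left(\frac{bn}{16JN}\right)^{2nJ}.$$

Apply this for all powers of two $n<\eta N$. In decreasing order, the values $n/N$ are at most $\eta,\eta/2,\eta/4,\dots$. The function $z\log(16J/(bz))$ is increasing on $(0,1]$. Summing the logarithms shows that every member of $H$ reaches share at least $\eta$ at cost

$$E_1=4J\eta\log\frac{32J}{b\eta}.$$

For the rest of the sequence we require that no farm mutate. This costs at most $2\epsilon$ per period, and leaves us with independent draws from $w$.

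*Step 2: removing the rivals.* For integers $j\ge-1$, define $q_j$ by

$$\frac{q_j}{1-q_j}=e^{\gamma j}\frac{\eta}{1-\eta}.$$

Let $K$ be the least integer with $q_{K-1}\ge e^{-\gamma}$. Then $K\le2+\gamma^{-1}\log(1/(\gamma\eta))$.

In each of the next $K+1$ periods, designate $\lceil\eta N\rceil$ draws for each member of $H$ and require them to be of that type. This keeps all their shares at least $\eta$. By (a), the total cost is

$$E_2=(K+1)J\eta\log\frac1{b\eta^2}.$$

Initially each stand-in makes up a fraction at least $q_0=\eta$ of its class. Suppose this fraction is at least $q_j$ in every class, where $j<K$. By (b), the stand-in accounts for a fraction at least $q_{j-1}$ of its class's investment.

Condition on which undesignated draws fall in each class. Within a class, these draws are independently stand-ins with probability at least $q_{j-1}$. Require that a fraction at least $q_{j+1}$ of them be stand-ins. The numbers of draws sum to at most $N$ across classes. By (A.1) with two points, rounding the required counts upward, the cost is at most the Bernoulli divergence

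$$\mathrm{KL}(q_{j+1}\|q_{j-1})\le\mathrm{KL}(q_{j+1}\|q_{j-1})+\mathrm{KL}(q_{j-1}\|q_{j+1})=2\gamma(q_{j+1}-q_{j-1}).$$

This bound holds however rivals shift investment between classes. The designated draws only increase the stand-ins' fractions. Summing over $j=0,\dots,K-1$ gives a cost of at most $4\gamma$.

In the last period, rivals account for at most $1-q_{K-1}\le1-e^{-\gamma}$ of total investment. Requiring that no undesignated draw be a rival costs at most $\gamma$. The population is now supported on $H$, with every share at least $\eta$.

*Step 3: drifting to the target.* This step lasts $K'$ periods. Define a distribution $\mu^*$ using ages at the arrival date. It gives share $\eta$ to each stand-in, and share $\pi_i-|B|\eta$ to the certified constitution of age $i$. By (A.2), all these shares are at least $\eta$.

Divide the segment from the current state to $\mu^*$ into $K'$ equal parts. Round the division points to feasible populations, with error at most $1/N$ per coordinate. For large $N$, all coordinates are at least $\eta/2$, and each changes by at most $2/K'$ per period. Consecutive points $\nu,\nu'$ therefore satisfy

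$$\mathrm{KL}(\nu'\|\nu)\le\sum_{h\in H}\frac{(\nu'(h)-\nu(h))^2}{\nu(h)}\le\frac{8J}{\eta K'^2}.$$

By (c) and (A.1), following the whole path costs at most $E_3=8J/(\eta K')$.

At its end, $p_i=\pi_i+O(1/N)$ and $d_i\le|B|(\eta+1/N)\le2\xi$. An accurate census gives $\hat d_i\le3\xi\le Y_i$. For large $N$ the arrival date is good.

*Choice of constants.* Apart from the factor $m^J$, the total cost is

$$E_1+E_2+5\gamma+E_3+2\epsilon(K+1+K').$$

We make each of these five terms at most $\xi^2/6$. This holds for $5\gamma$ by definition. By Lemma 1, the quantities $J$, $1/\xi$, $1/\gamma$, and $1/b$ are at most $(2/\Delta)^C$. Hence $E_1+E_2\le(2/\Delta)^C\sqrt\eta$, and a sufficiently large fixed power of $\Delta/2$ is an admissible $\eta$. Then take

$$K'=\left\lceil\frac{48J}{\eta\xi^2}\right\rceil,\qquad\bar\epsilon=\frac{\xi^2}{12(K+1+K')}.$$

These choices give $(\Delta/2)^C\le\bar\epsilon\le\xi$, and a total cost of at most $5\xi^2/6$ whenever $\epsilon\le\bar\epsilon$. The $o(N)$ terms depend only on the constants just chosen, and are below $\xi^2N/6$ for large $N$. The sequence has length at most $T_0=\lceil\log_2N\rceil+K+K'+3$. ∎

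**Proof of Theorem 1.** Take $\bar\epsilon$ from Lemma 3 and $c=\xi^2/2$. Write $p_{\rm out}=6Le^{-2\xi^2N}$ and $p_{\rm in}=m^{|H|}e^{-\xi^2N}$.

For (i), start with certified farms only, with age distribution $\pi$ up to rounding. For large $N$, date $0$ is good with probability at least $1-p_{\rm out}$. By Lemma 2, dates $0,\dots,T$ are all good with probability at least $1-(T+1)p_{\rm out}$. Moreover $p_{\rm out}\le e^{-cN}$ for large $N$.

For (ii), let $a_t$ be the probability that date $t$ is not good. If date $t+T_0$ is not good, then either no date in $[t,t+T_0]$ is good, or some good date in that interval is followed by one that is not. Lemmas 2 and 3 give

$$a_{t+T_0}\le(1-p_{\rm in})a_t+T_0\,p_{\rm out}.$$

Therefore

$$\limsup_{t\to\infty}a_t\le\frac{T_0\,p_{\rm out}}{p_{\rm in}}=6LT_0\,m^{-|H|}e^{-\xi^2N}\le m^{-|H|}e^{-cN}$$

once $N$ exceeds a threshold independent of $X$ and $m$. At good dates, $\|\omega_t-\omega\|\le\delta$ by Lemma 2. The bounds on $L$, $c$, and $\bar\epsilon$ follow from Lemmas 1 and 3. ∎

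**Proof of Proposition 2.** Parts (i) and (ii) share one argument. Suppose mutation always produces $x$ with probability at least $m$. Suppose also that $\psi_t\ge0$, and that whenever $x$ is present, $\psi_t>0$ and $w_t(x)\ge\mu_t(x)/\psi_t$. A new farm has type $x$ with probability at least $\max\{m,(1-\epsilon)w_t(x)\}$.

Fix $\eta\in(0,1/2)$ and a window of $K$ dates after date $0$. By Hoeffding's bound, with probability tending to one as $N\to\infty$, uniformly in the position of the window, all its dates satisfy

$$\mu_t(x)\ge m/2,\qquad\mu_{t+1}(x)\ge(1-\eta)(1-\epsilon)\mu_t(x)/\psi_t.$$

Multiply these inequalities and use that shares are at most one. The geometric mean of $\psi_t$ over the window, and hence its arithmetic mean, is at least $(m/2)^{1/K}(1-\eta)(1-\epsilon)$. Since $K$ and $\eta$ are arbitrary, the long-run average of $\psi_t$ is at least $1-\epsilon$.

(i) The claim is trivial if $\underline v=0$. Otherwise a maximin constitution earns at least $\underline v$ against every partner, by the minimax theorem. Take $\psi_t=\bar f_t/\underline v$.

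(ii) Put $\Lambda=\alpha/\beta$. For any constitution, each audit result is at most $\Lambda$ times as likely as it is for an uncertified one. The probability that a farm with tag $k$ is accepted by its partner is therefore at most $\Lambda f(S_k)$, where $S_k$ is the uncertified selfish constitution with that tag.

With one tag, the probability of trade $\Theta=\bar f+F$ thus satisfies $\Theta\le\Lambda f(S)$. Since $\Theta\le1$,

$$\bar f=\Theta-F\le\Theta(1-F)\le\Lambda(1-F)f(S).$$

When $S$ is present it trades with itself, so $\bar f>0$. Take $\psi_t=\Lambda(1-F_t)$.

(iii) By assumption $(1-\epsilon)\Lambda<1$. Choose $\rho>0$ small enough that $\chi=(1-\epsilon)\Lambda/(1-\epsilon\rho)<1$. Let $\nu$ be a full-support law on $X$ that gives $S_k$ a fraction at least $1-\rho$ of the mass of tag $k$. Let each new farm become the selfish constitution of its own tag with probability $\epsilon(1-\rho)$, and be redrawn from $\nu$ with probability $\epsilon\rho$.

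Let $z_t$ be the largest fraction, over tags $k$ that are present, of farms with tag $k$ whose constitution is not $S_k$. By the acceptance bound in (ii), these farms account for a fraction at most $\Lambda z_t$ of their tag's weight $w(k)$. Conditional on having tag $k$, a new farm differs from $S_k$ with probability at most

$$\frac{(1-\epsilon)\Lambda z_t\,w(k)+\epsilon\rho^2\nu(k)}{(1-\epsilon\rho)\,w(k)+\epsilon\rho\,\nu(k)}\le\chi z_t+\rho.$$

Every tag is drawn with probability at least $\epsilon\rho\nu(k)>0$. Hoeffding's bound therefore gives $\mathbb Ez_{t+1}\le\chi\,\mathbb Ez_t+\rho+o(1)$ as $N\to\infty$, uniformly in $t$. Since $F_t\le z_t$, the long-run average of $F_t$ is at most $\rho/(1-\chi)$, which tends to zero with $\rho$.

(iv) Let $Z$ be the constitution in the statement, and $z$ its share. It invests $z^2$ in total. The other farms cannot trade with it, and invest at most $(1-z)^2$. Hence

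$$w(Z)\ge\Psi(z):=\frac{z^2}{z^2+(1-z)^2}.$$

With probability $\epsilon$, redraw each new farm from a full-support law giving mass $1/2$ to $Z$. The next count of $Z$ is binomial, with success probability at least $(1-\epsilon)\Psi(z)+\epsilon/2$.

Since $\Psi$ is increasing, the share of $Z$ can be coupled to stay above the chain in which this bound is an equality. That chain is irreducible and symmetric under $z\mapsto1-z$, so its stationary mean is $1/2$. The claim follows from $F_t\le1-\mu_t(Z)$. ∎
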